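\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\w}{\omega}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Pow}{\operatorname{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Alice}{\textsc{Alice}}
\newcommand{\Bob}{\textsc{Bob}}

\title{Menger sets and perfect cubes in the Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haberl, Szewczak and Zdomskyy
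that, in the Sacks model, totally imperfect Menger sets of reals have
cardinality at most $\w_1$. The Menger property enters only through a ZFC
statement about products of perfect sets, which is proved without games.
The method also gives their theorem on the weak grouped Menger game, which
applies to Hurewicz and consonant sets.
\end{abstract}

\maketitle

\section{Introduction}

A subset of $2^\w$ is \emph{perfect} if it is homeomorphic to $2^\w$, and
\emph{totally imperfect} if it has no perfect subset. A set $X\sub 2^\w$
is \emph{Menger} if, given open covers $\cU_0,\cU_1,\dotsc$ of $X$, one can
select finitely many members from each $\cU_n$ so that the selected sets
together cover $X$. This property passes to closed subsets. Fremlin and
Miller~\cite{FM} proved in ZFC that Menger sets need not be
$\sigma$-compact, and Bartoszy\'nski and Tsaban~\cite[Theorem~16]{BT}
constructed a totally imperfect Menger set whose cardinality is the
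dominating number $\fd$. The next theorem shows that ZFC does not allow
one to replace $\fd$ by $\fc$ here.

\begin{thm}[{Haberl, Szewczak, Zdomskyy~\cite[Theorem~4.1]{HSZ}}]
\label{thm:intro}
After a countable support iteration of Sacks forcing of length $\w_2$,
no totally imperfect Menger subset of $2^\w$ has more than $\w_1$ elements.
\end{thm}

The proof in~\cite{HSZ} first reflects the Menger property to an
intermediate model. There, lemmas of Miller~\cite{Mil} on determined
conditions represent a new real by a homeomorphism, defined on a compact
set that mirrors the iteration. A strategy in the Menger game, built from
coherent selections, shrinks this compact set, and one more fusion turns
the result into a condition.

Our proof avoids all of these steps. Let $\K:=(2^\w)^\w$. A \emph{cube} is
a product $\prod_{i\in\w}C_i\sub\K$ of perfect sets. The theorem follows at
once from two statements about continuous maps $f\colon\K\to 2^\w$.
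\begin{enumerate}
\item[(A)] In ZFC, if $X$ is totally imperfect and Menger, then every $f$
sends some cube either to a single point or into $2^\w\sm X$.
\item[(B)] In the Sacks model, if a cube $C_f$ is chosen for every $f$,
then $\w_1$ many of the sets $f[C_f]$ cover $2^\w$.
\end{enumerate}
For~(A) we regard $\K$ as a group. We find a whole coset of the subgroup
of finite sets that is mapped outside $X$, and the definition of the Menger
property then gives a cube close to this coset. Since (A) holds for
arbitrary continuous maps, we never have to make a map injective on a
cube. For this reason (B) needs only the basic fusion argument that
decides a real digit by digit.

Statement~(B) is not new. It is a weak form of the axiom
$\mathrm{CPA}_{\mathrm{cube}}$ of Ciesielski and
Pawlikowski~\cite{CP03,CP04}, who derive from it the analogues of
Theorem~\ref{thm:intro} for perfectly meager and for universally null sets;
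see also~\cite[Section~3]{LNS}. We prove~(B) directly and do not use that
axiom. The new ingredient is~(A). The underlying idea, to find finite
configurations outside $X$ and to thicken them by the Menger property,
comes from~\cite[Section~2]{HSZ}. One coset replaces all the coherent
selections used there.

We prove~(A) in Section~\ref{sec:cubes}, and (B) and
Theorem~\ref{thm:intro} in Sections~\ref{sec:cond} and~\ref{sec:main}.
Section~\ref{sec:game} is not needed for Theorem~\ref{thm:intro}. It derives
from~(B) the other theorem of~\cite{HSZ} about the Sacks model. Apart from
the basic properties of Sacks forcing and its iteration, recalled below,
we rely on two classical results.

\begin{thm}[{Alexandrov, Urysohn; see~\cite[Theorem~7.7]{Kec}}]\label{thm:AU}
If $Q$ is a countable dense subset of a perfect set $P\sub 2^\w$, then
$P\sm Q$ is homeomorphic to $\w^\w$.
\end{thm}

\begin{thm}[{Mycielski; see~\cite[Theorem~19.1]{Kec}}]\label{thm:Myc}
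Let $Z$ be a nonempty Polish space without isolated points and
$R\sub Z\times Z$ be meager. Then $Z$ contains a copy $P$ of $2^\w$ such
that $(y,z)\notin R$ for all distinct $y,z\in P$.
\end{thm}

\section{Menger sets and perfect cubes}\label{sec:cubes}

We identify $\K$ with $2^{\w\times\w}$, the $i$-th factor corresponding to
the column $\{i\}\times\w$, and thus with the power set
$\Pow(\w\times\w)$. Addition is modulo~$2$. Each nonempty open subset of
$\K$ contains a cube. If $x\in\K$ and $a\sub\w\times\w$ has infinitely many
points in every column, then the set $x+\Pow(a)$ of all points that agree
with $x$ outside $a$ is a cube. Fix a function $c\colon\w\to\w$ taking each
value infinitely often.

Throughout this section, $X\sub 2^\w$ is a totally imperfect Menger set
and $f\colon\K\to 2^\w$ is continuous. The first lemma is folklore.

\begin{lem}\label{lem:perfect}
Every perfect set $P\sub 2^\w$ has a perfect subset disjoint from $X$.
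\end{lem}

\begin{proof}
As $X$ is totally imperfect, $P\sm X$ contains a countable set $Q$ dense
in $P$. Identify $P\sm Q$ with $\w^\w$ by Theorem~\ref{thm:AU}. Apply the
Menger property of $X\cap P$ to the covers
$\cU_n:=\{\{z: z(n)<k\}:k\in\w\}$. We get $g\in\w^\w$ such that every
$z\in X\cap P$ satisfies $z(n)<g(n)$ for some $n$. The set
$\prod_n\{g(n),g(n)+1\}$ is as required.
\end{proof}

\begin{lem}\label{lem:coset}
If $f$ is constant on no nonempty open set, then there is $x\in\K$ such
that $f(x+e)\notin X$ for all finite $e\sub\w\times\w$.
\end{lem}

\begin{proof}
List the finite sets as $e_0,e_1,\dotsc$ and put $f_n(y):=f(y+e_n)$. The
closed set $\{(y,z):f_n(y)=f_n(z)\}$ is nowhere dense: if it contained a
nonempty open box $U\times W$, then $f$ would be constant on $U+e_n$. By
Theorem~\ref{thm:Myc}, all the maps $f_n$ are injective on some copy
$P_0\sub\K$ of $2^\w$. Given a copy $P_n\sub P_0$ of $2^\w$, apply
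Lemma~\ref{lem:perfect} to $f_n[P_n]$ to get a copy $P_{n+1}\sub P_n$ with
$f_n[P_{n+1}]\cap X=\emptyset$. Take $x\in\bigcap_nP_n$.
\end{proof}

\begin{prop}\label{prop:cube}
There is a cube $C$ such that $f[C]$ is a singleton or is disjoint
from~$X$.
\end{prop}

\begin{proof}
If $f$ is constant on a nonempty open set, take a cube inside that set.
Otherwise, let $x$ be given by Lemma~\ref{lem:coset}, and put
\[
D_{n,k}:=\{\,y\sub\w\times\w : |y\cap(k\times k)|\le n\,\}.
\]
For a fixed $n$, these compact sets decrease with $k$, and their
intersection consists of finite sets. Hence the set
\[
\bigcap_k f[x+D_{n,k}]=f\Bigl[x+\bigcap_k D_{n,k}\Bigr]
\]
is disjoint from $X$. In other words, the complements of the sets
$f[x+D_{n,k}]$, for $k\in\w$, form an increasing open cover of $X$. Since
$X$ is Menger, there are $k_0<k_1<\dotsb$ with
\[
X\cap\bigcap_n f[x+D_{n,k_n}]=\emptyset .
\]
The set $a:=\{(c(m),k_m):m\in\w\}$ has infinitely many points in every
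column, and at most $n$ points in $k_n\times k_n$. Thus
$\Pow(a)\sub D_{n,k_n}$ for all $n$, and $f$ maps the cube $x+\Pow(a)$ into
$2^\w\sm X$.
\end{proof}

\section{Cubes and conditions in the iterated Sacks forcing}\label{sec:cond}

The material of this section is standard; see~\cite{BL,GQ,CP04}. We include
the proofs to show how little is needed. Perfect sets, cubes and continuous
maps are coded by reals and are reinterpreted in larger models.

Sacks forcing consists of the perfect subsets of $2^\w$, ordered by
inclusion. For a perfect set $P$, let $h_P\colon 2^\w\to P$ be the canonical
homeomorphism: $h_P(t)$ is the branch of the tree of $P$ that turns in
direction $t(n)$ at its $n$-th splitting node. For $s\in 2^n$, put
$P*s:=\{h_P(t):s\sub t\}$. These $2^n$ sets form a clopen partition of $P$.
Write $Q\le_nP$ if $Q*s\sub P*s$ for all $s\in 2^n$. The fusion lemma for
Sacks forcing says that if $P_{n+1}\le_nP_n$ for all $n\ge m$, then
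$Q:=\bigcap_{n\ge m}P_n$ is perfect and $Q\le_nP_n$ for all $n\ge m$.

Let $\bbS_\gamma$ be the countable support iteration of length $\gamma$,
with generic filter $G_\gamma$ and Sacks reals $s_\beta$ for $\beta<\gamma$.
We write $q\le p$ when $q$ is stronger than $p$, and set $p(\beta)=2^\w$
outside the support of $p$. Let $F\sub\gamma$ be finite. Write
$q\le_{F,n}p$ if $q\le p$ and $q\res\beta\Vdash q(\beta)\le_np(\beta)$ for
all $\beta\in F$. For $\sigma\colon F\to 2^n$, the condition $p*\sigma$
arises from $p$ by replacing $p(\beta)$ with a name for
$p(\beta)*\sigma(\beta)$, for each $\beta\in F$. The relation $\le_{F,n}$ is
transitive, and $q\le_{F,n}p$ implies $q*\sigma\le p*\sigma$.

\begin{lem}\label{lem:basic}
Let $p\in\bbS_{\w_2}$, let $F\sub\w_2$ be finite, and let $n\in\w$.
\begin{enumerate}
\item The set $\{p*\sigma:\sigma\in(2^n)^F\}$ is predense below $p$.
\item If $D\sub\bbS_{\w_2}$ is open and dense, then there is
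$q\le_{F,n}p$ with $q*\sigma\in D$ for all $\sigma\in(2^n)^F$.
\item Suppose that $F_0\sub F_1\sub\dotsb$ are finite,
$p_{m+1}\le_{F_m,m}p_m$ for all $m$, and $\bigcup_mF_m$ contains the
supports of all $p_m$. Then some $q$ satisfies $q\le_{F_m,m}p_m$ for
all~$m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $r\le p$, go through the ordinals $\beta\in F$ in decreasing
order. Strengthen $r\res\beta$ so that, for some $\sigma(\beta)\in 2^n$, it
forces $r(\beta)$ to meet $p(\beta)*\sigma(\beta)$, and replace $r(\beta)$
by the intersection of these two sets. The final condition extends both
$r$ and $p*\sigma$.

(2) We can treat the finitely many maps $\sigma$ one after another, so fix
one of them. Take $r\le p*\sigma$ in $D$. Let $q(\beta)$ be a name for
\[
\begin{cases}
p(\beta)&\text{if }r\res\beta\notin G_\beta,\\
r(\beta)&\text{if }r\res\beta\in G_\beta\text{ and }\beta\notin F,\\
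r(\beta)\cup\bigl(p(\beta)\sm(p(\beta)*\sigma(\beta))\bigr)
&\text{if }r\res\beta\in G_\beta\text{ and }\beta\in F.
\end{cases}
\]
Then $q$ has countable support and $q\le_{F,n}p$. Moreover, $r\res\beta$
forces $(q*\sigma)(\beta)=r(\beta)$. Induction on $\beta$ gives
$(q*\sigma)\res\beta\le r\res\beta$, and so $q*\sigma\in D$.

(3) For $\beta\in\bigcup_mF_m$, let $q(\beta)$ be a name for
$\bigcap_mp_m(\beta)$ if this set is perfect, and for $2^\w$ otherwise.
Assume inductively that $q\res\beta\le p_m\res\beta$ for all $m$. Then
$q\res\beta$ forces that the sets $p_m(\beta)$ decrease, and that
$p_{m+1}(\beta)\le_mp_m(\beta)$ whenever $\beta\in F_m$. By the fusion
lemma, it forces $q(\beta)\sub p_m(\beta)$ for all $m$, and
$q(\beta)\le_mp_m(\beta)$ whenever $\beta\in F_m$.
\end{proof}

\begin{lem}\label{lem:read}
Let $p\in\bbS_{\w_2}$ and let $\tau$ be a name for an element of $2^\w$.
There is a continuous map $f\colon\K\to 2^\w$ such that, for every cube
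$C$, some $r\le p$ forces $\tau\in f[C]$.
\end{lem}

\begin{proof}
Put $p_0:=p$. Using Lemma~\ref{lem:basic}(2), choose recursively distinct
ordinals $\beta_0,\beta_1,\dotsc$ and conditions $p_{n+1}\le_{F_n,n}p_n$,
where $F_n:=\{\beta_i:i<n\}$, so that $p_{n+1}*\sigma$ decides $\tau(n)$ for
all $\sigma\colon F_n\to 2^n$. By bookkeeping, arrange that every ordinal
in the support of some $p_n$ occurs among the $\beta_i$. Let $q$ be given by
Lemma~\ref{lem:basic}(3). Since $q\le_{F_n,n}p_{n+1}$, each $q*\sigma$ with
$\sigma\colon F_n\to 2^n$ decides $\tau(n)$.

For $x=\langle x_i:i\in\w\rangle\in\K$, let $f(x)(n)$ be the value of
$\tau(n)$ decided by $q*\sigma$, where $\sigma(\beta_i):=x_i\res n$ for
$i<n$. The map $f$ is continuous. Given a cube $C=\prod_iC_i$, define
$r\le q$ by replacing each $q(\beta_i)$ with a name for
$h_{q(\beta_i)}[C_i]$.

Work in the extension by a generic filter $G\ni r$. Each $s_{\beta_i}$
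belongs to $r(\beta_i)$, so $s_{\beta_i}=h_{q(\beta_i)}(x_i)$ for a unique
$x_i\in C_i$. This defines a point $x\in C$. Fix $n$. By
Lemma~\ref{lem:basic}(1), we have $q*\sigma\in G$ for some
$\sigma\colon F_n\to 2^n$. For $i<n$ we get
$s_{\beta_i}\in q(\beta_i)*\sigma(\beta_i)$, that is,
$\sigma(\beta_i)=x_i\res n$. Hence $\tau^G(n)=f(x)(n)$. It follows that
$\tau^G=f(x)\in f[C]$.
\end{proof}

\section{Totally imperfect Menger sets in the Sacks model}\label{sec:main}

Let $V$ be any model of ZFC and $G=G_{\w_2}$ be $\bbS_{\w_2}$-generic over
$V$. We prove Theorem~\ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
In $V[G]$, if $X\sub 2^\w$ is totally imperfect and Menger, then
$|X|\le\w_1$ and $2^\w\sm X$ is a union of at most $\w_1$ compact sets.
\end{thm}

We use the following basic facts about the iteration~\cite{BL}.
\begin{enumerate}
\item[(S1)] The cardinal $\w_1$ is preserved. If $\alpha\le\w_2$ has
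uncountable cofinality in $V$, then every real of $V[G_\alpha]$ belongs to
$V[G_\beta]$ for some $\beta<\alpha$.
\item[(S2)] If $V$ satisfies CH, then $\bbS_{\w_2}$ is $\w_2$-cc and forces
$\fc=\w_2$. Moreover, for each $\alpha<\w_2$, the model $V[G_\alpha]$
satisfies CH, and $V[G]$ is a generic extension of $V[G_\alpha]$ by the
poset $\bbS_{\w_2}$ of that model.
\end{enumerate}
The next lemma is the usual closing-off argument;
cf.~\cite[Lemma~5.10]{BS}.

\begin{lem}\label{lem:reflect}
Assume that $V$ satisfies CH. For every function $\Phi\colon 2^\w\to 2^\w$
in $V[G]$, there is $\alpha<\w_2$ such that
$\Phi\res(2^\w\cap V[G_\alpha])\in V[G_\alpha]$.
\end{lem}

\begin{proof}
Work in $V$ with a name $\dot\Phi$. For each $\beta<\w_2$, fix
$\bbS_\beta$-names $\dot z_{\beta,\xi}$, for $\xi<\w_1$, that are forced to
list the reals of $V[G_\beta]$. Fix also maximal antichains
$A_{\beta,\xi,n}$ of conditions deciding $\dot\Phi(\dot z_{\beta,\xi})(n)$.
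By the $\w_2$-cc, there is $g(\beta)<\w_2$ such that
$A_{\beta,\xi,n}\sub\bbS_{g(\beta)}$ for all $\xi$ and $n$. Let
$\alpha<\w_2$ have cofinality $\w_1$ and be closed under $g$. By~(S1), the
reals of $V[G_\alpha]$ are the values of the names $\dot z_{\beta,\xi}$ with
$\beta<\alpha$. Their images under $\Phi$ can be read off in $V[G_\alpha]$
from the conditions in $A_{\beta,\xi,n}\cap G_\alpha$.
\end{proof}

\begin{prop}\label{prop:cover}
In $V[G]$, let a cube $C_f$ be assigned to each continuous map
$f\colon\K\to 2^\w$. Then there is a family $\cF$ of at most $\w_1$ such
maps with $2^\w=\bigcup_{f\in\cF}f[C_f]$.
\end{prop}

\begin{proof}
Assume first that $V$ satisfies CH. Apply Lemma~\ref{lem:reflect} to a
function sending each code of a map $f$ to a code of $C_f$. Let $\cF$
consist of the maps coded in the resulting model $V[G_\alpha]$. Then
$|\cF|\le\w_1$, and $V[G_\alpha]$ contains the assignment $f\mapsto C_f$
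restricted to $\cF$. By~(S2), each real of $V[G]$ has an $\bbS_{\w_2}$-name
$\tau$ in $V[G_\alpha]$. The set
\[
\{\,r: r\Vdash\tau\in f[C_f]\text{ for some }f\in\cF\,\}
\]
belongs to $V[G_\alpha]$, and it is dense by Lemma~\ref{lem:read} applied
there. So the generic filter meets it, as required.

If CH fails in $V$, then it holds in $V[G]$, and the constant maps suffice.
Indeed, as supports are countable, a density argument shows that each real
of $V[G_\alpha]$, where $\alpha<\w_2^V$, equals
$\langle s_{\beta+n}(0):n\in\w\rangle$ for some
$\beta\in[\alpha,\alpha+\w_1)$. For $\alpha=0$ this yields $|\w_2^V|=\w_1$
in $V[G]$, and then $\fc=\w_1$ by~(S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $V[G]$, choose the cubes $C_f$ by Proposition~\ref{prop:cube}. By
Proposition~\ref{prop:cover}, the space $2^\w$ is covered by at most $\w_1$
compact sets, each of which is a singleton or is disjoint from $X$.
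\end{proof}

Under CH, the set from~\cite{BT} has cardinality $\fc$. In view of~(S2), we
recover the independence result of~\cite{HSZ}.

\begin{cor}
If ZFC is consistent, then it does not decide whether some totally
imperfect Menger subset of $2^\w$ has cardinality $\fc$.
\end{cor}

\section{Cubes and the weak grouped Menger game}\label{sec:game}

We recall a game from~\cite[Section~5]{HSZ}. Let $K\sub 2^\w$ be perfect
and let $Y\sub K$ have dense complement in $K$. For each $y\in K$, fix an
increasing sequence $\cU_y$ of clopen subsets of $K$ with union
$K\sm\{y\}$. In round $n$ of the \emph{weak grouped Menger game on $Y$
in~$K$}, \Alice{} announces a number $l_n>0$ and \Bob{} answers with a
closed nowhere dense set $K_n\sub K$. Then, $l_n$ times in succession,
\Alice{} picks a point $y\in K\sm(Y\cup K_n)$ and \Bob{} picks a set
$U\in\cU_y$ containing $K_n$. Let $W_n$ be the intersection of these $l_n$
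sets. \Bob{} wins if $Y\sub\bigcup_nW_n$.

Say that $X\sub 2^\w$ has property $(*)$ if \Alice{} has no winning
strategy in this game on $X\cap K$ in $K$, whenever $K$ is perfect and
$K\sm X$ is dense in $K$. Hurewicz sets, perfectly meager sets and
complements of consonant sets have this property~\cite[Section~5]{HSZ}.

\begin{thm}[{Haberl, Szewczak, Zdomskyy~\cite[Theorem~6.1]{HSZ}}]
\label{thm:game}
In $V[G]$, if $X$ has property $(*)$, then each of the sets $X$ and
$2^\w\sm X$ is a union of at most $\w_1$ compact sets.
\end{thm}

For the proof we build cubes by the following scheme. For a finite partial
function $u$ from $\w\times\w$ to $2$, let $[u]$ be the set of its
extensions in $\K$. Start with $u_0=a_0=\emptyset$. At step $n$ we are given
a finite partial function $u_n$ and a finite set $a_n$ disjoint from its
domain. We extend $u_n$ finitely many times outside $a_n$, always denoting
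the current function by $u$. To close the step, we extend it once more
outside $a_n$, to a function $u_{n+1}$ with
$n\times n\sub a_n\cup\dom(u_{n+1})$. Then we form $a_{n+1}$ by adding to
$a_n$ a new point from the column $\{c(n)\}\times\w$, not in
$\dom(u_{n+1})$. The outcome $C:=\bigcap_n[u_n]$ is a cube of the form
$x+\Pow(\bigcup_na_n)$. The sets $C\cap[s]$, for $n\in\w$ and
$s\in 2^{a_n}$, form a base of $C$.

The following elementary lemma takes the place of injectivity. For finer
canonization results on cubes, see~\cite{KL}.

\begin{lem}\label{lem:open}
For every continuous $f\colon\K\to 2^\w$ there is a cube $C$ such that
$f\res C$ is an open map onto $f[C]$.
\end{lem}

\begin{proof}
At step $n$, go through all pairs $s,t\in 2^{a_n}$. Suppose that
$f(s\cup v)\ne f(t\cup v)$ for some $v\colon(\w\times\w)\sm a_n\to 2$
extending $u$. Then add to $u$ a finite part of $v$, so that $[s\cup u]$ and
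$[t\cup u]$ have disjoint images. If there is no such $v$, do nothing. The
sets $f[C\cap[s]]$ and $f[C\cap[t]]$ will be disjoint in the first case and
equal in the second. Thus the finitely many compact sets $f[C\cap[s]]$,
for $s\in 2^{a_n}$, cover $f[C]$ and are pairwise equal or disjoint. So
each of them is open in $f[C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
By Proposition~\ref{prop:cover}, it is enough to find, for each continuous
$f\colon\K\to 2^\w$, a cube whose image is contained in $X$ or is disjoint
from $X$. Every cube is the image of $\K$ under a coordinatewise
homeomorphism, which sends cubes to cubes. By Lemma~\ref{lem:open}, we may
therefore assume that $f$ is an open map onto $K:=f[\K]$. If a nonempty
open subset of $K$ is contained in $X$ or is disjoint from $X$, take a cube
in its preimage. Otherwise, $K$ is perfect and $K\sm X$ is dense in $K$.

We define a strategy for \Alice{} on $X\cap K$ in $K$, in which she carries
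out step $n$ of the scheme during round $n$. She announces
$l_n:=2^{|a_n|}$, receives $K_n$, and makes one move for each
$s\in 2^{a_n}$. The image of $[s\cup u]$ is open in $K$, so there is
$x\in[s\cup u]$ with $f(x)\notin X\cup K_n$. She plays $f(x)$. The reply
$U$ of \Bob{} is closed and omits $f(x)$. She adds to $u$ a finite part of
$x$ outside $a_n$, so that the image of $[s\cup u]$ misses $U$. At the end
of the round, the image of $[u_{n+1}]$ misses $W_n$.

By~$(*)$, \Bob{} wins some play against this strategy. The cube $C$ built
in that play satisfies
$f[C]\cap X\sub f[C]\cap\bigcup_nW_n=\emptyset$.
\end{proof}

\section{Comments and an open problem}

The second assertion of Theorem~\ref{thm:main} gives a positive answer
to~\cite[Problem~6.5(4)]{HSZ}. It can also be extracted from the proof of
Theorem~4.1 in that paper.

The first two items of the same problem ask whether, in the Sacks model,
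all Menger sets and their complements are unions of $\w_1$ compact sets.
We do not settle this. By Proposition~\ref{prop:cover}, it would follow
from a positive answer to the next question.

\begin{prob}
In the Sacks model, let $X\sub 2^\w$ be Menger and $f\colon\K\to 2^\w$ be
continuous. Must there be a cube $C$ with $f[C]\sub X$ or
$f[C]\cap X=\emptyset$?
\end{prob}

\end{document}
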